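\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\KK{{\mathbb K}}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\A{{\mathbb A}}
\newcommand\CO{{\mathcal O}}
\newcommand\CR{{\mathcal R}}
\newcommand\CB{{\mathcal B}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fm{{\mathfrak m}}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Spec}{Spec}
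\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\title{Finite SAGBI Bases, Normalization, and Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of deciding whether a finitely generated subalgebra of a polynomial ring has a finite SAGBI basis for a given rational term order. In characteristic zero, we prove that this problem reduces to the case of normal subalgebras. We then solve it for all subalgebras of Krull dimension at most two, and in particular for polynomial rings in two variables. We also solve it for gradings of complexity one and, for the reverse lexicographic order, for the invariant rings of all finite linear groups.
\end{abstract}

\maketitle

\section{Introduction}
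\subsection{Setting and Motivation}
Let $R$ be a finitely generated subalgebra of $P=\KK[x_1,\ldots,x_n]$, and fix a term order on $P$. The leading exponents of the non-zero elements of $R$ form a monoid $S(R)\subseteq\NN^n$. A \emph{SAGBI basis} is a subset of $R$ whose leading exponents generate $S(R)$. These bases were introduced by L.~Robbiano and M.~Sweedler \cite{RS} and by D.~Kapur and K.~Madlener \cite{KM}. Unlike Gr\"obner bases, they cannot always be chosen finite: already $\KK[x+y,xy,xy^2]$ has no finite SAGBI basis \cite{RS}.

There is a completion procedure which stops exactly when a finite SAGBI basis exists, but it never certifies that there is none. Recognizing when $S(R)$ is finitely generated is a long-standing problem, posed in \cite[Chapter 11]{Stu}; see \cite{Kur21} for a recent account. We study its algorithmic form:
\begin{quote}
\emph{Given generators of $R$ and a term order, decide whether $R$ has a finite SAGBI basis.}
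\end{quote}

The answer is known for some special classes. In dimension one, $S(R)$ is always finitely generated. The invariant ring of a permutation group has a finite SAGBI basis if and only if the group is generated by transpositions \cite{Gob,Kur02,Rei,TT}. N.~Ilten and C.~Manon proved finiteness for normal rational algebras with a grading of complexity one \cite{IM}. For non-normal algebras of complexity one, Ilten and M.~Wrobel gave a criterion which involves infinitely many degrees \cite{IW}, and Ilten and A.~Mokhtar obtained effective results for rational curves of arithmetic genus two \cite{IMo}. To our knowledge, no decision procedure was known even for subalgebras of $\KK[x,y]$.

\subsection{Results}
Throughout, $\KK$ is the algebraic closure of $\QQ$, or of a field $\QQ(t_1,\ldots,t_l)$. Since $S(R)$ is unchanged by field extension, this covers every finitely generated subalgebra in characteristic zero. All term orders are \emph{rational}, that is, they are given by an integer matrix, see \S\ref{sec:prelim}. The lexicographic order, the graded orders and the usual elimination orders are of this kind.

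The normalization $\bar R$ of $R$ is again a subalgebra of $P$. If $R$ has a finite SAGBI basis then so does $\bar R$, but the converse is false. Our first result says that this failure can always be detected.

\begin{theorem}[See Corollary \ref{cor:reduction}]\label{thm:main1}
There is an algorithm which, given a term order and generators of a subalgebra $R\subseteq P$ whose normalization has a finite SAGBI basis, decides whether $R$ has a finite SAGBI basis. In particular, the problem is decidable for all subalgebras if and only if it is decidable for the normal ones.
\end{theorem}

This applies in every dimension when $\bar R$ is generated by monomials, for instance when $\bar R=P$. It also applies when $R$ has a grading of complexity one, see Corollary \ref{cor:c1}. By alternating Theorem \ref{thm:main1} with weight degenerations, we obtain the following two theorems. Neither makes any assumption on $S(\bar R)$.

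\begin{theorem}[See Theorem \ref{thm:dim2}]\label{thm:main2}
There is an algorithm which, given a term order and generators of a subalgebra $R\subseteq P$ of Krull dimension at most two, decides whether $R$ has a finite SAGBI basis. In particular, the problem is decidable for all finitely generated subalgebras of $\KK[x,y]$.
\end{theorem}

\begin{theorem}[See Theorem \ref{thm:revlex}]\label{thm:main3}
There is an algorithm which, given a graded subalgebra $R$ over which $P$ is finite, decides whether $R$ has a finite SAGBI basis for the graded reverse lexicographic order. In particular, this is decidable for the invariant ring of any finite subgroup of $\mathrm{GL}_n(\KK)$.
\end{theorem}

We do not settle the problem for arbitrary normal subalgebras of dimension three or more, see Problem \ref{prob:normal}. We also make no claims about complexity.

\subsection{Connections to Finite Equivalence Relations}
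The variety $\Spec R$ is obtained from its normalization by gluing. For $S(R)$ to be finitely generated, the gluing must extend to a finite equivalence relation at infinity. Our recursion follows the inductive plan of J.~Koll\'ar for constructing quotients by such relations \cite{Kol}: normalize, treat the top-dimensional part, and pass to the conductor.

The obstacle to making this effective is that the relation at infinity is only given by generators. One must then decide whether a correspondence on a variety of arbitrary dimension has finite generic orbits. We do not solve this problem in general. Instead, we show that a finite SAGBI basis of $R$ would produce a valuation of full rational rank which is compatible with the correspondence. Leading coefficients for this valuation bound the size of an orbit in terms of the roots of unity of a computable field, see Proposition \ref{prop:bound}. An orbit exceeding the bound therefore proves that there is no finite SAGBI basis. For curves, a related use of leading terms to bound degrees appears in the work of M.~Buchacher, M.~Kauers and G.~Pogudin on separating variables \cite{BKP}.

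\subsection{Organization}
In \S\ref{sec:initial} we fix notation and discuss normalization and weight degenerations. \S\ref{sec:corr} proves the bound on orbits. \S\ref{sec:eq} contains the main algorithm and the proof of Theorem \ref{thm:main1}. The last two sections treat the special cases: Theorem \ref{thm:main2} is proved in \S\ref{sec:surfaces}, and Theorem \ref{thm:main3} in \S\ref{sec:revlex}.

\section{Initial Algebras and Weights}\label{sec:initial}
\subsection{Preliminaries}\label{sec:prelim}
A \emph{rational term order} $\prec$ is given by vectors $w_1,\ldots,w_r\in\NN^n$ spanning $\QQ^n$, which we call its \emph{rows}. Exponents $a\in\NN^n$ are compared by comparing $(w_1\cdot a,\ldots,w_r\cdot a)$ lexicographically. Every term order defined by an integer matrix has this form, since we may add multiples of earlier rows to later ones.

We write $\deg f\in\NN^n$ for the leading exponent of $f\neq0$, and set $\deg0=-\infty$. The group generated by $S(R)$ has rank $\dim R$. This follows from Abhyankar's inequality, applied to both $\KK\subseteq\Frac R$ and $\Frac R\subseteq\Frac P$.

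We freely use the standard algorithms for finitely generated $\KK$-algebras and their finite modules. These compute kernels, annihilators, presentations, minimal primes and normalizations, test whether a homomorphism is finite, and factor polynomials over finitely generated fields; see e.g.~\cite{GP,Sei}. The residue field of a prime $\fp$ is denoted by $\kappa(\fp)$. For two homomorphisms $\alpha,\beta\colon C\to T$ we set
\[
\Eq(\alpha,\beta)=\{c\in C\mid\alpha(c)=\beta(c)\}.
\]

\begin{remark}\label{rem:compute}
Let $C$ be finitely generated, and suppose it is known that $C$ is finite over $\Eq(\alpha,\beta)$. Then generators of $\Eq(\alpha,\beta)$ can be computed. Indeed, enumerate its elements until $C$ is finite over the algebra $A$ which they generate. The subalgebra of $T$ generated by $\alpha(C)$ and $\beta(C)$ is then finite over $A$ as well, and $\Eq(\alpha,\beta)$ is the kernel of a map of finite $A$-modules.
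\end{remark}

\subsection{Normalization}
\begin{definition}
A pair $R\subseteq B$ of subalgebras of $P$ is \emph{tight} if $S(R)$ is finitely generated and $S(B)$ is a finite union of translates of $S(R)$.
\end{definition}

The following lemma is a variant of the comparison between a domain and its normalization in \cite[\S2.3]{IW}.

\begin{lemma}\label{lem:norm}
A finitely generated subalgebra $R\subseteq P$ has a finite SAGBI basis if and only if $R\subseteq\bar R$ is tight. In this case $\bar R$ has a finite SAGBI basis.
\end{lemma}
\begin{proof}
Assume that $S(R)$ is finitely generated, and choose $c\neq0$ with $c\bar R\subseteq R$. Then $\deg c+S(\bar R)$ is an ideal of the monoid $S(R)$. It is finitely generated because $\KK[S(R)]$ is noetherian, so the pair is tight. The other claims are clear.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $R\subseteq B$ be tight, and let $f\in B$ be non-zero.
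\begin{enumerate}
\item $R$ is finitely generated and $B$ is finite over $R$.
\item There is an equation $f^m+a_1f^{m-1}+\ldots+a_m=0$ with $a_i\in R$ and $\deg a_i\preceq i\deg f$.
\item Some positive multiple of $\deg f$ lies in $S(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $e_1,\ldots,e_m\in B$ with $S(B)=\bigcup_j(\deg e_j+S(R))$. By repeatedly cancelling leading terms, we may write any $g\in B$ as $\sum r_je_j$ with $r_j\in R$ and $\deg(r_je_j)\preceq\deg g$. In the same way, a SAGBI basis of $R$ generates $R$. This proves (1).

Write $fe_i=\sum_jr_{ij}e_j$ with $\deg r_{ij}\preceq\deg f+\deg e_i-\deg e_j$. Every $i\times i$ principal minor of $(r_{ij})$ has degree at most $i\deg f$, so the characteristic polynomial of this matrix gives (2). The leading term of $f^m$ must cancel in that equation. Hence $\deg a_i=i\deg f$ for some $i\geq1$, which is (3).
\end{proof}

\begin{example}\label{ex:lines}
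For $\lambda\in\KK^*$, consider
\[
R_\lambda=\{f\in\KK[x,y]\mid f(s,s)=f(-\lambda s,\lambda s)\}=\KK[\ell]+(x^2-y^2)\KK[x,y],
\]
where $\ell$ is the linear form with $\ell(1,1)=\ell(-\lambda,\lambda)=1$. This algebra is generated in degrees at most three, and its normalization is $\KK[x,y]$. We use the graded lexicographic order with $x\succ y$, so $(2,0)\in S(R_\lambda)$.

A polynomial with leading term $y^N$ has top form $y^N$. Thus $(0,N)\in S(R_\lambda)$ if and only if $\lambda^N=1$. If this holds for some $N>0$, then $\KK[S(R_\lambda)]$ is finite over $\KK[x^2,y^N]$. Together with the two lemmas above, this shows that $R_\lambda$ has a finite SAGBI basis exactly when $\lambda$ is a root of unity. In particular, the degrees of the generators do not bound the degrees in a finite SAGBI basis. Roots of unity play the same role for the nodal cubic in \cite[\S3]{IW}.
\end{example}

\subsection{Weight Degenerations}\label{sec:weights}
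For $w\in\NN^n$, let $\delta_w(f)$ be the $w$-degree of $f$ and $\In_w(f)$ its $w$-homogeneous part of top degree. These parts span a subalgebra $\In_w(R)\subseteq P$. The \emph{Rees algebra} of $R$ is
\[
R^w=\bigoplus_{m\geq0}\{f\in R\mid\delta_w(f)\leq m\}\,t^m\subseteq P[t].
\]
Sending $ft^m$ to the part of $f$ of $w$-degree $m$ gives $R^w/tR^w\cong\In_w(R)$. Induction on $m$ shows that $R^w$ is finitely generated if and only if $\In_w(R)$ is.

\begin{remark}\label{rem:weight}
If $\In_w(R)$ is known to be finitely generated, then generators can be computed. Enumerate the non-zero elements $f_1,f_2,\ldots$ of $R$, starting with a generating set. Let $A$ be generated by $t$ and the elements $f_it^{\delta_w(f_i)}$ for an initial segment containing that set. Then $A[t^{-1}]=R^w[t^{-1}]$. Hence $A=R^w$ if and only if $A/tA\to P$ is injective, and this can be tested.
\end{remark}

Suppose now that $w=w_1$ is the first row of $\prec$. Then $\delta_w(f)=w\cdot\deg f$ and $S(\In_w(R))=S(R)$. We order the monomials of $P[t]$ first by the power of $t$ and then by $\prec$. With this order,
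\begin{equation}\label{eq:rees}
S(R^w)=\{(a,m)\mid a\in S(R),\ m\geq w\cdot a\}\cong S(R)\times\NN.
\end{equation}
So if $R\subseteq B$ is tight, then so is $R^w\subseteq B^w$. Moreover, a finite SAGBI basis of $B$ yields finite SAGBI bases of $B^w$ and of $\In_w(B)$.

\section{Correspondences}\label{sec:corr}
\subsection{Orbits}\label{sec:orbits}
Let $L$ be a finitely generated field over $\KK$ of transcendence degree $d$, with algebraic closure $\Omega$. By a \emph{correspondence} we mean two $\KK$-algebra homomorphisms $\alpha,\beta\colon Q\to L$ such that $\ker\alpha\cap\ker\beta=0$ and both images are subfields of finite index. Set $L_1=Q/\ker\alpha$ and $L_2=Q/\ker\beta$. Then either $Q=L_1=L_2$ or $Q=L_1\times L_2$. In both cases $Q_0=\Eq(\alpha,\beta)$ is a field.

Two $\KK$-algebra homomorphisms $Q\to\Omega$ are \emph{adjacent} if they are $\tau\alpha$ and $\tau\beta$, in either order, for a $\KK$-embedding $\tau\colon L\to\Omega$. Each homomorphism has finitely many neighbours, and these can be computed. The \emph{orbit} $X$ of the correspondence is the connected component of $\alpha$ in the resulting graph. It contains $\beta$.

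\begin{lemma}\label{lem:orbit}
The algebra $Q$ is finite over $Q_0$ if and only if $X$ is finite. In this case $X=\Hom_{Q_0}(Q,\Omega)$, so $|X|=[Q:Q_0]$.
\end{lemma}
\begin{proof}
Adjacent homomorphisms agree on $Q_0$, so $X\subseteq\Hom_{Q_0}(Q,\Omega)$. This gives one implication.

Now let $X$ be finite. Take $q\in Q$, and let $c$ be a coefficient of $\prod_{\xi\in X}(Z-\xi(q))$. The $\KK$-automorphisms of $\Omega$ act on the graph. One which sends some element of $X$ into $X$ preserves $X$, and hence fixes $c$. Since $\Omega$ is an algebraic closure of each $\xi(Q)$, we conclude first that $c\in\xi(Q)$ for all $\xi\in X$, and then that $\xi^{-1}(c)\in Q/\ker\xi$ depends only on $\ker\xi$. Thus there is $q_0\in Q$ with $\xi(q_0)=c$ for all $\xi\in X$. Taking $\xi=\alpha,\beta$ shows that $q_0\in Q_0$.

It follows that every $q\in Q$ satisfies a monic equation of degree $|X|$ over $Q_0$. By the primitive element theorem, $[Q:Q_0]\leq|X|$.
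\end{proof}

\subsection{Frames}
\begin{definition}
Let $F\subseteq F'$ be a finite extension of fields of transcendence degree $d$ over $\KK$. Non-zero elements $u_1,\ldots,u_d\in F'$ form a \emph{frame over $F$} if there are a valuation $\mu$ of the algebraic closure $\bar F$, trivial on $\KK$, and $\QQ$-linearly independent values $\gamma_1,\ldots,\gamma_d$, such that
\[
\mu(\xi(u_i))=\gamma_i\qquad\text{for every $F$-embedding }\xi\colon F'\to\bar F.
\]
\end{definition}

\begin{remark}\label{rem:frames}
A frame is a transcendence basis. It remains a frame in any finite extension of $F'$, and over any field between $F$ and $F'$. Its norms to such an intermediate field again form a frame over $F$.
\end{remark}

The next lemma is where the term order enters. Note that it describes the frame in terms of $B$ alone.

\begin{lemma}\label{lem:frame}
Let $R\subseteq B$ be tight, and let $b_1,\ldots,b_s$ be a SAGBI basis of $B$. Let $\fp\subset B$ be a prime with $\dim B/\fp=d$. Then the images of some $d$ of the $b_j$ form a frame of $\kappa(\fp)$ over $F=\kappa(\fp\cap R)$.
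\end{lemma}
\begin{proof}
Let $J$ be the set of leading exponents of the non-zero elements of $\fp$. Order the monomials $y^a$ of $\KK[y_1,\ldots,y_s]$ by $\deg b^a$, breaking ties lexicographically. Let $I$ be the kernel of the map to $B/\fp$ sending $y_j$ to $b_j$. The initial ideal $\In(I)$ has dimension $d$. After renumbering, it therefore contains no monomial in $y_1,\ldots,y_d$.

If $\deg b^a\in J$, then some element of $\fp$ is the sum of $b^a$ and a linear combination of monomials in the $b_j$ of smaller degree. Hence $y^a\in\In(I)$. In the same way, if $\deg b^a=\deg b^{a'}$ with $a\neq a'$, then the larger of $y^a$ and $y^{a'}$ lies in $\In(I)$. So $\deg b_1,\ldots,\deg b_d$ are linearly independent, and the monoid they generate is disjoint from $J$.

By Lemma \ref{lem:tight}(3), there are $N>0$ and $h_1,\ldots,h_d\in R$ such that $h_i$ and $b_i^N$ have the same leading term. Let $H$ be the set of monomials in the $h_i$; it is disjoint from $\fp$. Consider the ring
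\[
\CO=\{f/h\mid f\in R,\ h\in H,\ \deg f\preceq\deg h\}
\]
and its ideal $\fm$ defined by $\deg f\prec\deg h$. There is a natural map $\CO\to F$. No $f/h\in\fm$ maps to $1$, since otherwise $h-f\in\fp$ and $\deg h\in J$. By Chevalley's extension theorem, $\bar F$ has a valuation $\mu$ which is non-negative on the image of $\CO$ and positive on the image of $\fm$. It is trivial on $\KK\subseteq\CO$.

Let $f\in B$ and $h\in H$ satisfy $\deg f\prec\deg h$. By Lemma \ref{lem:tight}(2), the element $f/h$ satisfies a monic equation whose lower coefficients lie in $\fm$. Therefore
\[
\mu(\xi(f))>\mu(h)\qquad\text{for every $F$-embedding }\xi\colon\kappa(\fp)\to\bar F.
\]
Taking $f=b_i^N-h_i$ and $h=h_i$ gives $N\mu(\xi(b_i))=\mu(h_i)$. Taking $f\in H$ shows that distinct monomials in the $h_i$ have distinct values. So the $\mu(h_i)$ are linearly independent.
\end{proof}

\subsection{How Large Is a Finite Orbit?}
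\begin{proposition}\label{prop:bound}
From a correspondence $\alpha,\beta\colon Q\to L$ and non-zero elements $u_1,\ldots,u_d\in L_1$, one can compute an integer $N(u)$ with the following property. If $Q$ is finite over $Q_0$ and $u$ is a frame over $Q_0$, then $[Q:Q_0]\leq N(u)$.
\end{proposition}
\begin{proof}
We first define $N(u)$. If $Q=L_1$, set $v_i=u_i$. If $Q=L_1\times L_2$, set
\[
v_i=\bigl(u_i^{[L:L_2]},\ \mathrm{Norm}_{L/L_2}(\alpha(u_i))\bigr)\in Q.
\]
If $\alpha(v)$ or $\beta(v)$ is not a transcendence basis of $L$, set $N(u)=0$. Otherwise let $r_i=\alpha(v_i)/\beta(v_i)$, and compute non-trivial relations
\begin{equation}\label{eq:relation}
\sum_{a\in\NN^d}\alpha(v)^a\,p_{i,a}(r_i)=0,\qquad p_{i,a}\in\KK[Z].
\end{equation}
Let $k\subset\KK$ be generated over $\QQ(t_1,\ldots,t_l)$ by the roots of all non-zero $p_{i,a}$. The number $e$ of roots of unity in $k$ is computable, since $\varphi(e)\leq[k:\QQ(t_1,\ldots,t_l)]$. We set
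\[
N(u)=e^d\,[Q:\KK(v_1,\ldots,v_d)].
\]

Now assume that $Q$ is finite over $Q_0$ and that $u$ is a frame. By Lemma \ref{lem:orbit}, $X=\Hom_{Q_0}(Q,\Omega)$. By the choice of $v$, there are a valuation $\mu$ of $\Omega$ and independent values $\gamma_i$ with $\mu(\xi(v_i))=\gamma_i$ for all $\xi\in X$. In particular, $\alpha(v)$ and $\beta(v)$ are transcendence bases. The residue field of $\mu$ is $\KK$ by Abhyankar's inequality.

Let $\tau\alpha,\tau\beta\in X$ be adjacent, so $\mu(\tau(r_i))=0$. Apply $\tau$ to \eqref{eq:relation} and divide by the unique monomial of least value which occurs. This shows that the residue of $\tau(r_i)$ is a root of some non-zero $p_{i,a}$, so it lies in $k^*$. Since $X$ is connected, the residue $c_\xi$ of $\xi(v_i)/\alpha(v_i)$ lies in $k^*$ for every $\xi\in X$.

Set $\Gamma_0=\mu(Q_0^*)$, fix $i$, and let $m$ be the order of $\gamma_i$ modulo $\Gamma_0$. Write
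\[
\prod_{\xi\in X}(Z-\xi(v_i))=\sum_ja_jZ^{|X|-j},\qquad a_j\in Q_0.
\]
Then $\mu(a_j)\geq j\gamma_i$. Equality holds for $j=|X|$, and it can hold only if $m$ divides $j$. Rescaling by $\alpha(v_i)$ and taking residues, we see that $\prod_\xi(Z-c_\xi)$ is a polynomial in $Z^m$. Its roots lie in $k^*$, so $k$ contains the $m$th roots of unity. Hence $m$ divides $e$. With $\Gamma_v=\bigoplus\ZZ\gamma_i$, we have shown that $e\Gamma_v\subseteq\Gamma_0$.

Finally, let $L_j$ be a factor of $Q$. Let $\eta$ run over the extensions of $\mu|_{Q_0}$ to $L_j$, with value groups $\Gamma_\eta$. Each $\eta$ has the form $\mu\circ\xi$ with $\xi\in X$. So all of them restrict to the same monomial valuation of $\KK(v)$, whose value group is $\Gamma_v$. In residue characteristic zero, the degree of a finite extension is the sum, over all extensions of a valuation, of ramification index times residue degree \cite[VI, \S\S11--12]{ZS}. Applying this over $Q_0$ and over $\KK(v)$ gives
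\[
[L_j:Q_0]=\sum_\eta[\Gamma_\eta:\Gamma_0]\leq e^d\sum_\eta[\Gamma_\eta:\Gamma_v]\leq e^d\,[L_j:\KK(v)].
\]
The claim follows by summing over the factors.
\end{proof}

\begin{example}
Let $Q=L=\KK(z)$, let $\alpha$ be the identity, and let $\beta(z)=\lambda z$. For $u=z$ we get $r=\lambda^{-1}$, and we may take $N(u)$ to be the number of roots of unity in $\QQ(t_1,\ldots,t_l,\lambda)$. The orbit is finite exactly when $\lambda$ is a root of unity, and its size is then the order of $\lambda$. This is the condition met in Example \ref{ex:lines}.
\end{example}

\section{Equalizers}\label{sec:eq}
\subsection{Finite Extensions}
We first describe a finite extension by a sequence of equalizers. This goes back to Grothendieck's factorization of finite epimorphisms \cite{Gro}.

\begin{lemma}\label{lem:chain}
Let $A\subseteq B$ be a finite extension of finitely generated $\KK$-algebras with conductor $\fc$. One can compute subalgebras $B=B_0\supseteq\ldots\supseteq B_m=A$ and $A$-algebra homomorphisms $\alpha_i,\beta_i\colon B_i\to T_i$ such that $B_{i+1}=\Eq(\alpha_i,\beta_i)$ and each $T_i$ is finite over $A/\fc$.
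\end{lemma}
\begin{proof}
Set $T_i=(B_i/\fc)\otimes_A(B_i/\fc)$ with its two natural maps, and compute $B_{i+1}$ by Remark \ref{rem:compute}. We must show that the sequence reaches $A$.

Let $\fp$ be a minimal prime of the $A$-module $M=B_i/A$, and suppose that $(B_{i+1})_\fp=(B_i)_\fp$. Then $b\otimes1=1\otimes b$ in $(T_i)_\fp$ for all $b\in B_i$, so $(T_i)_\fp$ consists of elements $1\otimes b$. Its quotient $M_\fp\otimes M_\fp$ therefore vanishes, which contradicts Nakayama's lemma. So the finite length of $(B_i/A)_\fp$ drops at the next step. The supports of the modules $B_i/A$ form a decreasing sequence of closed sets. By what we have shown, it can only stabilize at the empty set.
\end{proof}

\subsection{The Recursion}
In this subsection we fix a pair $\CR\subseteq\CB$ of subalgebras of a polynomial ring with a term order. A finite SAGBI basis of $\CB$ is given. Nothing about $\CR$ is given, and it need not be finitely generated. The $\CR$-algebra structures below are used only to prove correctness.

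\begin{definition}
A \emph{linked algebra} is an algebra $C$ together with a sequence $\CB=C_0,C_1,\ldots,C_m=C$ of $\CR$-algebras which are finitely generated over $\KK$. For each $i$ we are given an $\CR$-algebra homomorphism, which is either a finite map $C_i\to C_{i+1}$ or a finite injection $C_{i+1}\to C_i$.
\end{definition}

If $\CR\subseteq\CB$ is tight, then every linked algebra is finite over $\CR$ by Lemma \ref{lem:tight}(1).

\begin{lemma}\label{lem:list}
Given a prime $\fp$ of a linked algebra $C$, one can compute a finite list of tuples in $\kappa(\fp)$ with the following property. If $\CR\subseteq\CB$ is tight, then one of them is a frame over the field $F$ generated by the image of $\CR$.
\end{lemma}
\begin{proof}
Starting from $\fp_m=\fp$, compute primes $\fp_i\subset C_i$ by contraction or by lying over. They all contract to the same prime of $\CR$. Of two consecutive fields $\kappa(\fp_i)$, one is a finite extension of the other. Let $d=\dim C/\fp$, and take all $d$-element subsets of the SAGBI basis of $\CB$ which avoid $\fp_0$. Move each of them from $\kappa(\fp_0)$ to $\kappa(\fp)$ by inclusions and norms. The claim follows from Lemma \ref{lem:frame} and Remark \ref{rem:frames}.
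\end{proof}

We say that an algorithm \emph{rejects} if it stops and correctly reports that $\CR\subseteq\CB$ is not tight.

\begin{proposition}\label{prop:eq}
There is an algorithm which takes a linked algebra $C$ and $\CR$-algebra homomorphisms $\alpha,\beta\colon C\to T$, with $T$ finitely generated over $\KK$, and does one of the following. Either it rejects, or it establishes that $C$ is finite over $\Eq(\alpha,\beta)$ and computes this subalgebra.
\end{proposition}
\begin{proof}
By Remark \ref{rem:compute}, it is enough to establish finiteness or to reject. In the first case $\Eq(\alpha,\beta)$ is again linked, so we may impose several such conditions in succession. We use induction on $d=\dim T$, the case $T=0$ being trivial.

Whenever we treat a pair of maps, we first replace $T$ by the subalgebra generated by $\alpha(C)$ and $\beta(C)$. If $\CR\subseteq\CB$ is tight, then this is finite over $\CR$. So we reject unless $\alpha$ and $\beta$ are both finite.

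\smallskip
\noindent\textbf{Case 1: $T$ is a domain.}
Let $O=C/(\ker\alpha\cap\ker\beta)$. Let $Q$ be its total ring of fractions, and $\bar O\subseteq Q$ its normalization. The maps $\alpha,\beta$ extend to a correspondence $Q\to\Frac T$, and $Q_0$ contains the image of $\CR$.

Let $N$ be the maximum of the numbers $N(u)$ of Proposition \ref{prop:bound}, where $u$ runs over the list of Lemma \ref{lem:list} for the prime $\ker\alpha$; set $N=0$ if the list is empty. If $\CR\subseteq\CB$ is tight, then $Q$ is finite over $Q_0$ and some $u$ is a frame over $Q_0$. Hence $|X|\leq N$ by Lemma \ref{lem:orbit}. We explore the orbit $X$, and reject as soon as we have found more than $N$ elements.

If we do not reject, then $X$ is finite and $Q$ is finite over $Q_0$. For each algebra generator of $\bar O$, we compute its characteristic polynomial over $Q_0$ as in the proof of Lemma \ref{lem:orbit}. If $\CR\subseteq\CB$ is tight, the coefficients are integral over $\CR$ and so belong to $\bar O$. We test whether they belong to $\bar O$, and reject if they do not. Otherwise $\bar O$ is finite over $A=\bar O\cap Q_0$. We compute $A$ by Remark \ref{rem:compute}. It is linked by means of $C\to\bar O\supseteq A$.

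The conductor of $O\subseteq\bar O$ contains a non-zero-divisor. So Lemma \ref{lem:chain} cuts $O$ out of $\bar O$ by a sequence of equalizers whose targets have dimension less than $d$. By induction we may impose these conditions successively on $A$. Unless we reject, we learn that $A$ is finite over $A\cap O$. Then $\bar O$, and hence $O$, is finite over $A\cap O=Q_0\cap O$. The preimage of this ring in $C$ is $\Eq(\alpha,\beta)$, so $C$ is finite over $\Eq(\alpha,\beta)$.

\smallskip
\noindent\textbf{Case 2: $T$ is arbitrary.}
Let $\mathfrak n$ be the nilradical of $T$. By applying Case 1 for each minimal prime of $T$, we may assume that $\alpha\equiv\beta$ modulo $\mathfrak n$. Suppose that $\alpha\equiv\beta$ modulo $\mathfrak n^j$ for some $j\geq1$. Then $\alpha-\beta$ induces a derivation from $C$ to $\mathfrak n^j/\mathfrak n^{j+1}$, whose kernel is the equalizer modulo $\mathfrak n^{j+1}$. It thus suffices to treat the kernel of a derivation $\theta\colon C\to M$ which vanishes on $\CR$, where $M$ is a finite $C$-module of dimension at most $d$.

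Choose a prime filtration of $M$, and require successively that $\theta$ take values in its terms. This reduces us to the case that $M$ is a torsion-free module over $C/\fq$, for a prime $\fq$ with $\dim C/\fq\leq d$. We may also assume that $\theta(C)$ generates $M$. Since $\theta(cq)=c\,\theta(q)$ for $q\in\fq$, the set $M'=\theta(\fq)$ is a submodule. Let $\bar\theta\colon C\to M/M'$ be the induced derivation. It factors through $C/\fq$.

Suppose that $M/M'$ is not a torsion module over $C/\fq$. Composing $\bar\theta$ with a non-zero linear map $M/M'\to\kappa(\fq)$, we obtain a non-zero derivation of $\kappa(\fq)$ which vanishes on $\CR$. As the characteristic is zero, $C$ cannot be finite over $\CR$, and we reject.

Otherwise, the square-zero extension
\[
T'=C/\Ann(M/M')\ \oplus\ M/M'
\]
is zero or has dimension less than $d$. We apply the induction hypothesis to the maps $c\mapsto(c,0)$ and $c\mapsto(c,\bar\theta(c))$. Unless we reject, we learn that $C$ is finite over $\ker\bar\theta=\ker\theta+\fq$. Since $\fq^2\subseteq\ker\theta$, it follows that $C$ is integral, and hence finite, over $\ker\theta$.
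\end{proof}

\subsection{Reduction to Normal Subalgebras}
\begin{theorem}\label{thm:tight}
There is an algorithm which takes a term order, generators of a subalgebra $R\subseteq P$, and a finite SAGBI basis of a subalgebra $B\supseteq R$ of $P$, and decides whether $R\subseteq B$ is tight.
\end{theorem}
\begin{proof}
If $B$ is not finite over $R$, the answer is no. Otherwise compute $B=B_0\supseteq\ldots\supseteq B_m=R$ and $\alpha_i,\beta_i\colon B_i\to T_i$ as in Lemma \ref{lem:chain}. Let $w=w_1$, and set $\CR=R^w$ and $\CB=B^w$. We know a finite SAGBI basis of $\CB$.

The maps $\alpha_i,\beta_i$ induce $\CR$-algebra homomorphisms $B_i^w\to T_i[t]$ with equalizer $B_{i+1}^w$. We apply Proposition \ref{prop:eq} to them for $i=0,\ldots,m-1$. If it rejects, then $R\subseteq B$ is not tight by \eqref{eq:rees}, and the answer is no. Otherwise we obtain generators of $R^w$, and $B^w$ is finite over $R^w$. Reducing modulo $t$, we obtain generators of $\In_w(R)$, and $\In_w(B)$ is finite over $\In_w(R)$.

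The pair $\In_w(R)\subseteq\In_w(B)$ has the same monoids as $R\subseteq B$. Since both algebras are $w_1$-homogeneous, these monoids do not change if we pass to the term order with rows $w_2,\ldots,w_r,w_1$. We repeat the procedure for the new pair and the new order.

Each round preserves homogeneity for the rows already used. If $r$ rounds are completed without the answer no, both algebras are homogeneous for all rows, so they are spanned by monomials. They are therefore $\KK[S(R)]$ and $\KK[S(B)]$. The first is finitely generated and the second is finite over it, so the answer is yes.
\end{proof}

\begin{corollary}\label{cor:reduction}
There is an algorithm which, given a term order and generators of a subalgebra $R\subseteq P$ such that $S(\bar R)$ is finitely generated, decides whether $S(R)$ is finitely generated. Any algorithm deciding finite generation of $S(\bar R)$ thus yields one for $S(R)$.
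\end{corollary}
\begin{proof}
Compute $\bar R$ and run the completion procedure of \cite{RS,KM}. By hypothesis it stops with a finite SAGBI basis of $\bar R$. Now apply Theorem \ref{thm:tight} and Lemma \ref{lem:norm}. For the last claim, note that $S(R)$ is not finitely generated if $S(\bar R)$ is not, again by Lemma \ref{lem:norm}.
\end{proof}

\section{Subalgebras of Dimension Two}\label{sec:surfaces}
We begin with the graded case. Consider a grading of $P$ by a lattice for which the variables are homogeneous. A graded subalgebra $R$ has \emph{complexity at most one} if its degrees generate a lattice $M$ of rank at least $\dim R-1$. The following lemma is a special case of a theorem of Ilten and Manon \cite{IM}. We include a short proof.

\begin{lemma}\label{lem:c1}
Let $R\subseteq P$ be finitely generated, normal, and graded of complexity at most one. Then $S(R)$ is finitely generated.
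\end{lemma}
\begin{proof}
Every element of $S(R)$ is the leading exponent of a homogeneous element. By L\"uroth's theorem, the field of homogeneous fractions of degree zero is $\KK$ or $\KK(z)$. In the first case, every homogeneous element is a scalar multiple of a monomial in homogeneous generators, and we are done.

In the second case there is a homogeneous $f\in R$ with $R_f=\KK[z,1/g]\otimes\KK[M]$ for some $g\in\KK[z]$. Let $v_1,\ldots,v_m$ be the valuations of the height one primes containing $f$. An element of $R_f$ lies in $R$ if and only if all $v_j$ are non-negative on it.

On $\KK(z)$, each of $v_1,\ldots,v_m$ and $-\deg$ is either trivial or a multiple of the order at a point of $\PP^1$. Let $\Sigma\subset\KK$ consist of the finite points which occur here, the roots of $g$, and one further point $p_0$. For $a\notin\Sigma$, replacing a factor $z-a$ of a homogeneous element by $z-p_0$ changes neither its leading exponent nor its membership in $R$. So $S(R)$ is a homomorphic image of the monoid
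\[
\Bigl\{(u,(n_p))\in M\times\ZZ^\Sigma\ \Bigm|\ \chi^u\prod_{p\in\Sigma}(z-p)^{n_p}\in R\Bigr\}.
\]
This monoid is defined by finitely many integral linear inequalities, so it is finitely generated by Gordan's lemma.
\end{proof}

\begin{corollary}\label{cor:c1}
It is decidable whether a finitely generated graded subalgebra of complexity at most one has a finite SAGBI basis for a given term order.
\end{corollary}
\begin{proof}
Its normalization is graded of complexity at most one. Combine Lemma \ref{lem:c1} with Corollary \ref{cor:reduction}.
\end{proof}

To remove the grading in dimension two, we show that the first weight degeneration of a normal subalgebra is always finitely generated. We use the following form of M.~Artin's criterion \cite[\S\S1--2]{Art}. Let $X$ be a normal projective surface which is smooth along a curve $D$. Assume that the intersection matrix of $D$ is negative definite, and that $H^1(\CO_Z)=0$ for every effective divisor $Z$ supported on $D$. Then $D$ can be contracted to finitely many points of a normal projective surface, which is $\QQ$-factorial at these points.

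\begin{proposition}\label{prop:surface}
Let $R\subseteq P$ be finitely generated and normal of dimension two. Then $\In_w(R)$ is finitely generated for every $w\in\NN^n$.
\end{proposition}
\begin{proof}
We may assume that $\delta_w$ is not identically zero on $R\setminus\{0\}$.

We first reduce to two variables. For a term order with first row $w$, the monoid $S(R)$ has rank two. So there are $f_1,f_2\in R$ with algebraically independent forms $\In_w(f_j)$, of degrees $d_1>0$ and $d_2\geq0$. Moreover, the domain $\In_w(R)$ has transcendence degree two. Consider the substitution
\[
x_i\mapsto(a_i+b_iz)\,y^{w_i}
\]
for general $a_i,b_i\in\KK$. It sends the non-constant function $\In_w(f_1)^{d_2}/\In_w(f_2)^{d_1}$ to a non-constant function of $z$. Hence the image of $\In_w(R)$ still has transcendence degree two, and the substitution is injective on $\In_w(R)$. It is therefore injective on $R$, and turns $\delta_w$ into the degree in $y$. So we may assume that $R\subseteq\KK[y,z]$ and $\delta_w=\deg_y$.

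The valuation $-\delta_w$ of $\Frac R$ is divisorial, since $f_1^{d_2}/f_2^{d_1}$ has transcendental residue. It has no center on $V=\Spec R$, since $d_1>0$. Choose a normal projective compactification $X$ of $V$, smooth along $X\setminus V$, with a boundary component $E$ such that $-\delta_w=c\cdot\ord_E$ for an integer $c>0$. Let $D$ be the union of the other boundary components. The elements of $R$ with $\delta_w\leq m$ are the sections of $\lfloor m/c\rfloor E$ over $X\setminus D$. So it suffices to prove finite generation of
\[
\mathcal A=\bigoplus_{m\geq0}H^0(X\setminus D,\CO(mE)).
\]

The morphism $\A^2\to V$ extends to a generically finite morphism $\pi\colon Y\to X$, where $Y$ is obtained from $\PP^1\times\PP^1$ by blowing up points outside $\A^2$. The strict transform of $\{y=\infty\}$ maps onto $E$, and $\pi^{-1}(D)$ is disjoint from $\A^2$. Thus $\pi^{-1}(D)$ is contained in fibers of the ruling $z\colon Y\to\PP^1$. This has two consequences.

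First, let $Z$ be an effective divisor supported on $D$. Since $R^1z_*\CO_Y=0$, we have $H^1(\CO_{\pi^*Z})=0$. Over the smooth locus of $X$, the trace splits $\CO_X\to\mathbf R\pi_*\CO_Y$. By the projection formula, $H^1(\CO_Z)$ is a summand of $H^1(\CO_{\pi^*Z})$, so it vanishes.

Second, the intersection form on $D$ is negative semidefinite by Zariski's lemma. If a divisor $G$ supported on $D$ has $G^2=0$, then $\pi^*G$ is a combination of whole fibers. It is then a multiple of the fiber $Y_\infty$ over $z=\infty$, since all other fibers meet $\A^2$.

\smallskip
\noindent\textbf{Case 1: $D$ is negative definite or empty.}
Contract $D$ by Artin's criterion to obtain $\bar X$. The image $\bar E$ of $E$ is $\QQ$-Cartier, and its complement is $V$. As $V$ is affine, $\bar E$ meets every other curve of $\bar X$. The divisor of $f_1$ then shows that $\bar E^2>0$. So $\bar E$ is ample, and $\mathcal A$ is its section ring, which is finitely generated.

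\smallskip
\noindent\textbf{Case 2: $D$ is not negative definite.}
There is an effective divisor $G$ supported on $D$ such that $\pi^*G$ is a positive multiple of $Y_\infty$. Taking norms of sections shows that $G$ is semiample. It defines a fibration of $X$ over a curve, and $X^\circ=X\setminus\Supp G$ is projective over an affine curve. The components of $D$ are vertical, while $E$ is not. Every divisor of square zero supported on $D$ is proportional to $G$, so $D\cap X^\circ$ is negative definite.

Contract $D\cap X^\circ$ by Artin's criterion, and let $\bar X^\circ$ be the image of $X^\circ$. The image $\bar E$ of $E\cap X^\circ$ is $\QQ$-Cartier. Its complement in $\bar X^\circ$ is $V$, so it meets every component of every fiber. Hence $\bar E$ is ample over the affine base. Its section ring $\mathcal A$ is again finitely generated.
\end{proof}

\begin{theorem}\label{thm:dim2}
There is an algorithm which, given a term order and generators of a subalgebra $R\subseteq P$ with $\dim R\leq2$, decides whether $R$ has a finite SAGBI basis.
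\end{theorem}
\begin{proof}
Submonoids of $\NN^n$ of rank at most one are finitely generated, so let $\dim R=2$. By Corollary \ref{cor:reduction} we may assume that $R$ is normal. If the first row $w$ of the order vanishes on $S(R)$, then $R$ involves only variables of $w$-weight zero. We then discard that row and the other variables. So we may assume that $w$ does not vanish on $S(R)$.

By Proposition \ref{prop:surface} and Remark \ref{rem:weight}, we can compute generators of $\In_w(R)$. This algebra has the same monoid as $R$. It has dimension two and a non-trivial $\ZZ$-grading, so Corollary \ref{cor:c1} applies.
\end{proof}

\section{The Reverse Lexicographic Order}\label{sec:revlex}
In this section $\prec$ is the graded reverse lexicographic order with $x_1\succ\ldots\succ x_n$. Its rows are $\omega_n,\omega_{n-1},\ldots,\omega_1$, where $\omega_m$ measures the degree in $x_1,\ldots,x_m$. We set $P_m=\KK[x_1,\ldots,x_m]$. A polynomial is \emph{$m$-homogeneous} if it is the product of a form in $P_m$ and a monomial in $x_{m+1},\ldots,x_n$. We call the exponent of this monomial its \emph{tail}.

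\begin{definition}
A finitely generated subalgebra $A\subseteq P$ has \emph{level $m$} if the following conditions hold.
\begin{enumerate}
\item $A$ is spanned by $m$-homogeneous elements.
\item $P_m$ is finite over $A_0=A\cap P_m$.
\item $A$ is finite over $A_0[g_{m+1},\ldots,g_n]$ for some $m$-homogeneous $g_i\in A$ with linearly independent tails.
\end{enumerate}
\end{definition}

The algebras of level $n$ are the graded subalgebras over which $P$ is finite. The algebras of level one are generated by finitely many monomials. If $A$ has level $m$, then so does $\bar A$.

\begin{lemma}\label{lem:level}
Let $A$ be normal of level $m\geq2$. Then $A'=\In_{\omega_{m-1}}(A)$ is finitely generated of level $m-1$, and $S(A')=S(A)$.
\end{lemma}
\begin{proof}
Let $v$ be the order of vanishing along $x_m=0$. For an $m$-homogeneous $f$, the form $f'=\In_{\omega_{m-1}}(f)$ consists of the terms of $f$ in which $x_m$ has exponent $v(f)$. It is $(m-1)$-homogeneous and has the same leading term as $f$. The forms $f'$ span $A'$, so $S(A')=S(A)$.

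The ring $A_0$ is finitely generated by (2). It is integrally closed in $F_0=\Frac A\cap\Frac P_m$, and this field is algebraic over it. Hence $A_0$ is normal with fraction field $F_0$. Let $g_m\in A_0$ be the norm of $x_m$ from $\Frac P_m$ to $F_0$. It is a form, and its divisor on $\Spec A_0$ is the pushforward of $\{x_m=0\}$. This is a positive multiple of a single prime divisor, whose valuation is proportional to $v$. So $v(g_m)>0$, and for every non-zero $q\in A_0$ we have
\begin{equation}\label{eq:power}
q^{v(g_m)}=g_m^{v(q)}\,q_0\qquad\text{with }q_0\in A_0,\ v(q_0)=0.
\end{equation}

Now let $f\in A$ be $m$-homogeneous. The tail of some power $f^N$ is an integral combination of the tails of $g_{m+1},\ldots,g_n$. Thus $f^N$ lies in the fraction field of the polynomial ring $A_0[g_{m+1},\ldots,g_n]$. It is integral over this normal ring, so it belongs to it. Comparing tails, we see that $f^N$ is the product of some $q\in A_0$ and a monomial in $g_{m+1},\ldots,g_n$. By \eqref{eq:power}, a power of $f'$ therefore lies in
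\[
A''=(A_0|_{x_m=0})[g_m',\ldots,g_n']\subseteq A'.
\]

The ring $P_{m-1}$ is finite over $A_0|_{x_m=0}$, and the $(m-1)$-homogeneous elements $g_m',\ldots,g_n'$ have independent tails. So $A''$ is finitely generated of dimension $n$. Its integral closure in $\Frac P$ is finite over it and contains $A'$. Hence $A'$ is finite over $A''$, and all claims follow.
\end{proof}

\begin{theorem}\label{thm:revlex}
There is an algorithm which, given $m$ and generators of a subalgebra $A$ of level $m$, decides whether $S(A)$ is finitely generated. In particular, this is decidable for every graded subalgebra over which $P$ is finite, and hence for $P^G$ with $G\subset\mathrm{GL}_n(\KK)$ finite.
\end{theorem}
\begin{proof}
For $m=1$ the answer is yes. For $m\geq2$, compute $\bar A$. Then compute $\In_{\omega_{m-1}}(\bar A)$, which is possible by Lemma \ref{lem:level} and Remark \ref{rem:weight}. By induction on $m$ we can decide whether its monoid $S(\bar A)$ is finitely generated. Corollary \ref{cor:reduction} then decides the question for $A$. Finally, $P$ is finite over the graded algebra $P^G$, and generators of $P^G$ are computable by Noether's degree bound.
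\end{proof}

Theorems \ref{thm:dim2} and \ref{thm:revlex} have the same structure. In both, the weight degenerations of the normal algebras which occur are automatically finitely generated. All failures of finite generation then come from gluing, and these are detected by Theorem \ref{thm:tight}. The same induction on the rows of the order would decide the existence of a finite SAGBI basis in general, given a positive answer to the following problem.

\begin{problem}\label{prob:normal}
Given a normal subalgebra $R\subseteq P$ and a term order with first row $w$, can one always either compute generators of $\In_w(R)$ or certify that $R$ has no finite SAGBI basis?
\end{problem}

\end{document}
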